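# Adaptive testing of a sign restriction against every alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of the hypothesis that a regression function is nowhere positive, with Gaussian errors and no smoothness assumption. The benchmark at each alternative is an oracle that knows the distribution of the function's values. We construct a single test that is consistent whenever the oracle is, provided the oracle's error variance exceeds ours by a factor $1+\epsilon$, with $\epsilon>0$ arbitrarily small. This factor cannot be dropped. The guarantee is a finite sample bound that holds at every alternative, with no logarithmic loss and no tail condition. By contrast, every test that is monotone in the responses misses violations of order $(\log n)^{-1/2}$ in configurations where our test detects anything above $n^{-1/6}$. We give applications to many moment inequalities and to confidence bounds for the largest effect and for the proportion of true null hypotheses.

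## 1. Introduction

Suppose that $\{(X_i,Y_i)\}_{i=1}^n$ are i.i.d. pairs satisfying
$$Y_i=g(X_i)+\varepsilon_i,\qquad \varepsilon_i\mid X_i\sim N(0,v),\tag{1}$$
where $X_i$ has a continuous c.d.f. $F_X$, $g$ is measurable and $v$ is known. A known conditional variance function is reduced to this case by standardizing $Y_i$. We wish to test the sign restriction
$$H_0:\ g(x)\le 0\ \text{ for all }x.\tag{2}$$
Given the design, the $Y_i$ are independent normal variables with means $\theta_i=g(X_i)$. Thus (2) is also a list of $n$ moment inequalities, or the global null in a family of $n$ one-sided tests.

Armstrong (2015) tests (2) against Hölder functions that are positive at a given point, and shows that ignorance of the Hölder exponent costs a $\log\log n$ factor. Those alternatives are positive on a whole interval, so local averages detect them. Here the violations of (2) may be sparse or dense, large or small, and interspersed with negative values of any size. We describe an alternative by the distribution $G$ of its values:
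$$\mathcal R(G)=\{g: g(X_1)\sim G\}.$$
An alternative defined through sparsity, an $L_p$ norm or the measure of $\{g>0\}$ is a union of such classes.

When $G$ is known, the answer is classical. Let $\gamma_v$ be the $N(0,v)$ density, let $d^2(f,f')=\int(\sqrt f-\sqrt{f'})^2$, and let $\mathcal N$ be the set of finite measures on $(-\infty,0]$. Put
$$\Delta_v(G)=\inf_{N\in\mathcal N}d^2(G*\gamma_v,\,N*\gamma_v).\tag{3}$$
Tests of (2) against $\mathcal R(G_n)$ with both error probabilities tending to zero exist if and only if $n\Delta_v(G_n)\to\infty$; see Le Cam (1986) and Birgé (1984). These tests depend on $G_n$, and on its negative part as much as on its positive part.

Our question is whether $G$ has to be known. At exactly the same error variance it does. An arbitrarily small reduction of the variance, however, pays for adaptation to all $G$ at once. For $v=1$ and each $\delta\in(0,1]$ we give a level $\alpha$ test whose type II error on $\mathcal R(G)$ is at most
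$$\exp\Big\{\frac{4+\log(1/\alpha)}{\delta}-\frac{n\Delta_{1+2\delta}(G)}{240}\Big\}$$
for every $n$ and every $G$. If each $Y_i$ is an average of repeated measurements, this test reaches the oracle's detection boundary with $1+2\delta$ times as many measurements.

The choice of statistic for (2), and the treatment of slack inequalities, are long-standing questions in econometrics and multiple testing; see Andrews and Soares (2010), Armstrong (2018), Chernozhukov, Chetverikov and Kato (2019) and Zhao, Small and Su (2019). The usual remedy for slack is to discard the inequalities that appear far from binding. Our results show that slack too small to be seen in any one coordinate can reduce the power of all monotone tests to their level, while another test remains consistent.

Several lines of work are close to ours. Ingster (1997) and Donoho and Jin (2004) find and adaptively attain the detection boundary for sparse normal mixtures, and Cai and Wu (2014) treat general sparse mixtures. These results concern a simple null. For composite nulls, Juditsky and Nemirovski (2002), Blanchard, Carpentier and Gutzeit (2018) and Kania et al. (2025) study worst case rates over alternatives separated in norm. Carpentier et al. (2021) estimate an extreme mean adaptively to the number of means that differ from it. Cai, Low and Xia (2013) obtain confidence intervals that are optimal at each monotone or convex function, and we adopt their goal of optimality at each instance. To our knowledge, no test of (2) was known to achieve it.

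Our statistic is a minimum Hellinger distance [Beran (1977)]. Distances and likelihoods have been optimized over nonparametric families for related purposes by Donoho (1988), Jiang and Zhang (2016), Brennan, Vinayak and Jamieson (2020) and Ignatiadis and Wager (2022). The available Hellinger accuracy for a normal mixture loses a factor that grows with $n$ and with the spread of $G$ [Zhang (2009)]. We avoid this loss by showing that the optimal test function has a sign property which allows it to be localized. The proof counts zeros in the manner of Karlin (1968) and Lindsay and Roeder (1993), and it splits a normal observation by adding and subtracting noise, as in Rasines and Young (2023).

## 2. Results

We begin with the lower bounds. Proofs are collected in Section 4.

**Theorem 2.1.** *(i) If $\phi$ has level $\alpha$ for (2) in the model with variance $v$, then for every $G$,*
$$\inf_{g\in\mathcal R(G)}E_g\phi\le\alpha+\{1-(1-\Delta_v(G))^n\}^{1/2}\le\alpha+\{n\Delta_v(G)\}^{1/2}.$$

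*(ii) Let $v=1$ and let $\phi_n$ be any level $\alpha$ tests. There are distributions $G_n$ with $n\Delta_1(G_n)\ge(\log\log n)/200$ for large $n$ and*
$$\limsup_n\inf_{g\in\mathcal R(G_n)}E_g\phi_n\le\alpha.$$

Part (i) is Le Cam's bound. Conversely, a level $\alpha$ test that depends on $G$ has type II error at most $\alpha^{-1}\exp\{-n\Delta_v(G)/15\}$; see the remark after Lemma 4.4. So part (ii) says that no test matches the oracle at the same variance. It has the same mechanism as the lower bound of Armstrong (2015); see also Hall and Stewart (2005).

From now on our procedures operate with $v=1$. For $\delta\in(0,1]$, define
$$\hat f(y)=\sum_{i=1}^n\gamma_\delta(y-Y_i),\qquad \omega(y)=\Phi\Big(\frac{\sqrt\delta\,y}{1+\delta}\Big),$$
and
$$T_\delta=\inf_{N\in\mathcal N}\int\Big(\sqrt{\hat f}-\sqrt{N*\gamma_{1+\delta}}\Big)^2\omega.\tag{4}$$
This is the value of a convex program in $N$. Let $\phi_{\delta,\alpha}$ reject when $T_\delta>c_{\delta,\alpha}=\{4+\log(1/\alpha)\}/\delta$.

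**Theorem 2.2.** *For every $n$, the test $\phi_{\delta,\alpha}$ has level $\alpha$ for (2), also conditionally on the design. For every $G$ and every $g\in\mathcal R(G)$,*
$$P_g(T_\delta\le c_{\delta,\alpha})\le\exp\{c_{\delta,\alpha}-n\Delta_{1+2\delta}(G)/240\}.\tag{5}$$
*The bound also holds conditionally on the design, with $G$ replaced by the empirical distribution of $\theta_1,\dots,\theta_n$.*

To remove the tuning parameter, let $\phi^*$ reject when $\phi_{2^{-j},\,2^{-j}\alpha}$ rejects for some $j\ge1$. This test has level $\alpha$.

**Corollary 2.1.** *Let $v>1$ and let $\mathcal G_n$ be arbitrary sets of distributions. Suppose that, in the model with variance $v$, there are tests of (2) against $\mathcal R(G)$, which may depend on $G$, whose two error probabilities tend to zero uniformly over $G\in\mathcal G_n$. Then, in the model with variance 1,*
$$\lim_{n\to\infty}\inf_{G\in\mathcal G_n}\inf_{g\in\mathcal R(G)}E_g\phi^*=1.$$
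*No sequence of level $\alpha<1$ tests has this property for $v=1$.*

Thus $\phi^*$ attains every detection boundary for (2) that is defined through the distribution of $g(X_1)$, whether or not the boundary has been computed. For example, it attains the boundary of Ingster (1997) and Donoho and Jin (2004), with the sharp constant.

The weight $\omega$ is essential to the argument. Without it, every unit interval containing data would add noise to (4). It is not obvious that the weight preserves power, because the optimal test can rest on an almost exact cancellation between positive and negative means. Lemma 4.4 shows that reweighting always disturbs this cancellation in the favorable direction.

Call a procedure *monotone* if it is nondecreasing in each $Y_i$. Examples are the maximum, the sum, one-sided higher criticism and the likelihood ratio test for the orthant, with critical values computed at $g=0$. Moment selection procedures need not be monotone. The next result limits the power of all monotone tests.

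**Theorem 2.3.** *Let $v=1$, and suppose that $\int e^{\theta y-\theta^2/2}\,dG(\theta)\le1$ for some real $y$. Then every monotone level $\alpha$ test satisfies*
$$\inf_{g\in\mathcal R(G)}E_g\phi\le\alpha+n\int_y^\infty G*\gamma_1.$$

Our results have three limitations. The test relies on independent normal errors with known variance. For fixed means we prove level and power bounds, but the lower bounds use the random design. Finally, the factor $1+\epsilon$ concerns the boundary of consistency; we do not claim to match the oracle's limiting power or error exponents.

## 3. Applications and extensions

### 3.1. Many moment inequalities

Fix a compactly supported $G$ with $G(0,\infty)>0$, and let $G_a$ be the law of $a\theta$ for $\theta\sim G$. Let $k$ be the least degree of a polynomial $A$ with $\int\theta A(\theta)^2dG>0$. We exclude a borderline case by assuming that this integral is strictly negative for every nonzero $A$ of lower degree.

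**Corollary 3.1.** *For each fixed $v$, $\Delta_v(G_a)\asymp a^{4k+2}$ as $a\to0$. For $v=1$ and $a=a_n\to0$, the following hold for the worst case power over $\mathcal R(G_a)$.*

*(i) If $a\,n^{1/(4k+2)}\to\infty$, the power of $\phi^*$ tends to one.*

*(ii) If $a\,n^{1/(4k+2)}\to0$, every level $\alpha$ test has power at most $\alpha+o(1)$.*

*(iii) If $k\ge1$, there is $c>0$ such that every monotone level $\alpha$ test has power at most $\alpha+o(1)$ when $a\le c/\sqrt{\log n}$.*

So the rates $n^{-1/2},n^{-1/6},n^{-1/10},\dots$ are attained simultaneously. Suppose, for instance, that half of the inequalities are violated by $a$ and the other half are slack by $2a$. Then $k=1$. Our test needs $n$ of order $a^{-6}$, while a monotone test needs $n$ exponential in $a^{-2}$.

### 3.2. Confidence bounds for the largest effect

Let $\bar\theta(G)$ be the right endpoint of $G$, that is, the essential supremum of $g(X_1)$. This is the parameter in the intersection bounds problem of Chernozhukov, Lee and Rosen (2013), here without smoothness. Let $T_\delta(t)$ be (4) computed from the $Y_i-t$, and set
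$$\hat c=\sup\{t:T_\delta(t)>c_{\delta,\alpha}\}.$$
Write $G^t$ for the law of $\theta-t$. A confidence bound is *honest* if its coverage is at least $1-\alpha$ everywhere in the model.

**Corollary 3.2.** *(i) The lower bound $\hat c$ is honest, and for all $G$, $g\in\mathcal R(G)$ and $t$,*
$$P_g(\hat c<t)\le\exp\{c_{\delta,\alpha}-n\Delta_{1+2\delta}(G^t)/240\}.$$
*Any honest lower bound $\tilde c$ in the model with variance $v$ satisfies $\inf_{\mathcal R(G)}P_g(\tilde c>t)\le\alpha+\{n\Delta_v(G^t)\}^{1/2}$.*

*(ii) If $G$ has finite support, then $(\bar\theta(G)-\hat c)_+=O_P(n^{-1/2})$.*

*(iii) Let $v=1$. If $G$ is not a point mass and $\bar\theta(G)<\infty$, there is $c>0$ such that every monotone honest bound satisfies*
$$\inf_{\mathcal R(G)}P_g\big(\tilde c>\bar\theta(G)-c/\sqrt{\log n}\big)\le\alpha+o(1).$$

### 3.3. The proportion of true null hypotheses

Suppose now that only the $Y_i$ are observed, so that they are i.i.d. with density $G*\gamma_v$. We seek an upper confidence bound for $p(G)=G(\{0\})$. Cai and Jin (2010) and Carpentier and Verzelen (2019) give minimax results for this quantity. The benchmark at an individual $G$ is
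$$m_v(G,x)=\sup\{p(G')-p(G):\ d^2(G*\gamma_v,G'*\gamma_v)\le x\},$$
the supremum being over distributions $G'$. Put
$$V=\frac{(1+\delta)(1+2\delta)}{\delta},\qquad \tilde\omega=2\sqrt{\pi V}\,\gamma_{V+(1+\delta)^2/\delta}.$$
Let $\hat p$ be the supremum of $\min\{1,N(\{0\})/n\}$ over all finite measures $N$ on $\mathbb R$ with
$$\int\Big(\sqrt{\hat f}-\sqrt{N*\gamma_{1+\delta}}\Big)^2\tilde\omega<\frac3{\delta\alpha},\tag{6}$$
and let $\hat p=0$ if there are none.

**Theorem 3.1.** *(i) Every honest upper bound $\tilde p$ in the model with variance $v$ satisfies, for all $G$ and $x$,*
$$P_G\{\tilde p<p(G)+m_v(G,x)\}\le\alpha+\sqrt{nx}.$$

*(ii) For $v=1$, the bound $\hat p$ is honest. If $0<\beta\le\alpha$ and $K=12/(\delta\beta)$, then for every $G$, with probability at least $1-\beta$,*
$$\hat p\le p(G)+m_{1+2\delta}(G,4K/n)+3\sqrt{K/n}.$$

Since $d^2$ is convex, $m_v(G,Cx)\le Cm_v(G,x)$ for $C\ge1$. Changing only the weight $p$ of the atom at zero shows that $m_v(G,x)\ge\min\{1-p,\sqrt{p(1-p)x}\}$. Hence, whenever $p(G)$ is bounded away from 0 and 1, the excess of $\hat p$ is within a constant factor of the best possible at $G$ under variance $1+2\delta$.

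### 3.4. Testing at a point

Since Theorem 2.2 holds conditionally, it can be applied to subsamples chosen from the design. Let $J=1+\lfloor\log_2n\rfloor$. For each power of two $k\le n$, apply $\phi_{1,\alpha/J}$ to the $k$ observations with the smallest $|X_i|$, and reject if any of these tests rejects. The result has level $\alpha$. Its conditional type II error is at most
$$(e^4J/\alpha)\min_k\exp\{-k\Delta_3(G_k)/240\},$$
where $G_k$ is the empirical distribution of $g$ at those $k$ points.

If $g\ge b$ at these points, with $0<b\le1$, then (8) below with $h(y)=I(y>0)-1/2$ gives $\Delta_3(G_k)\ge cb^2$. So it suffices that $kb^2\ge C\log\log n$. In the setting of Armstrong (2015), with Hölder exponent $\beta\le1$ and $g(0)\ge2b$, one can take $k$ of order $nb^{1/\beta}$. This recovers his optimal rate $(\log\log n/n)^{\beta/(2\beta+1)}$. The same power bound applies when $g$ is discontinuous or changes sign in every neighborhood of the point.

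## 4. Proofs

### 4.1. Proof of Theorem 2.1

We first eliminate the covariates. Let $E_G$ denote expectation when the $Y_i$ are i.i.d. with density $G*\gamma_v$.

**Lemma 4.1.** *For a test $\phi$, let $\bar\phi(y)=E\phi(X_1,\dots,X_n,y)$. Then $\inf_{\mathcal R(G)}E_g\phi\le E_G\bar\phi$ for all $G$. If $\phi$ has level $\alpha$, then $E_{G_0}\bar\phi\le\alpha$ for every distribution $G_0$ on $(-\infty,0]$.*

*Proof.* Take independent uniform variables $U_0,\dots,U_K$ and define
$$g(x)=G^{-1}\big(\operatorname{frac}\{KF_X(x)+U_{\lfloor KF_X(x)\rfloor}\}\big),$$
with the convention $G^{-1}(0)=G^{-1}(1/2)$. Every realization of $g$ lies in $\mathcal R(G)$, and it is nonpositive if $G$ is carried by $(-\infty,0]$. Outside an event of probability at most $n^2/K$, the integers $\lfloor KF_X(X_i)\rfloor$ are distinct. In that case the $g(X_i)$ are i.i.d. with law $G$ given the design. So the average of $E_g\phi$ over the $U_j$ is within $n^2/K$ of $E_G\bar\phi$. Let $K\to\infty$. ∎

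**Lemma 4.2.** *For $a,b\ge0$ and $u\ge-1/2$,*
$$(\sqrt a-\sqrt b)^2\ge a(u-2u^2)-bu.\tag{7}$$
*Consequently, if a function $u\ge-1/2$ has $u*\gamma_v\le0$ on $(-\infty,0]$, then $\Delta_v(G)\ge\int(u-2u^2)\,(G*\gamma_v)$. If $|h|\le B$, $h*\gamma_v\le0$ on $(-\infty,0]$ and $m=\int h*\gamma_v\,dG\ge0$, then*
$$\Delta_v(G)\ge m^2/(8B^2).\tag{8}$$

*Proof.* From $2\sqrt{ab}\le a/(1+u)+b(1+u)$ we get $(\sqrt a-\sqrt b)^2\ge au/(1+u)-bu$, and $u/(1+u)\ge u-2u^2$. Integrating (7) gives the second claim. For (8), take $u=mh/(4B^2)$. ∎

To prove (i), let $\rho(G_0)=\int\{(G*\gamma_v)(G_0*\gamma_v)\}^{1/2}$. Minimizing (3) over multiples of each distribution $G_0$ on $(-\infty,0]$ gives $\Delta_v(G)=1-\sup_{G_0}\rho(G_0)^2$. The total variation distance between the $n$-fold products is at most $(1-\rho^{2n})^{1/2}$. Now apply Lemma 4.1.

To prove (ii), let $J=\lfloor\sqrt{\log n}/10\rfloor$ and $t=(\log J)/2$. For $1\le j\le J$, let $G^{(j)}$ put mass $p_j=\sqrt{t/n}\,e^{-j^2/2}$ at $j$ and the rest at 0. The likelihood ratios $L_j$ of the sample with respect to standard normal data satisfy
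$$E_0L_jL_l=\{1+p_jp_l(e^{jl}-1)\}^n\le\exp\{te^{-(j-l)^2/2}\}\le1+e^te^{-(j-l)^2/2}.$$
The average of the $L_j$ therefore has variance at most $3e^t/J\to0$. By Lemma 4.1, the worst case power against some $\mathcal R(G^{(j)})$ is at most $\alpha+o(1)$.

Next take $u(y)=p_j(e^{jy-j^2/2}-1)/4$ and $\chi=p_j^2(e^{j^2}-1)$. Then $u*\gamma_1\le0$ on $(-\infty,0]$. Under $G^{(j)}*\gamma_1$, the mean of $u$ is $\chi/4$. Its second moment is at most $(\chi+p_j^3e^{3j^2})/16\le3\chi/32$ for large $n$, since $p_je^{3j^2}\to0$ uniformly in $j$. Lemma 4.2 gives $n\Delta_1(G^{(j)})\ge n\chi/16\ge t/32$, which exceeds $(\log\log n)/200$ for large $n$. ∎

### 4.2. Proof of Theorem 2.2

We use Descartes' rule for exponential sums: a nonzero sum $\sum_jc_je^{x_j\theta}$, with increasing $x_j$, has no more real zeros, counted with multiplicity, than there are sign changes among the $c_j$ [Pólya and Szegő (1976), Part V, Problem 77]. The following consequence is a form of the variation diminishing property.

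**Lemma 4.3.** *Let $\mu$ be a finite signed measure or have a bounded density. Suppose that $l_1\le r_1\le\dots\le l_k\le r_k$ are real and that $\prod_j(\theta-l_j)(\theta-r_j)\,\mu(d\theta)$ is nonnegative. Then $\{\mu*\gamma_1<0\}$ has at most $k$ connected components.*

*Proof.* Write $F=\mu*\gamma_1$. If the claim fails, there are $x_0<\dots<x_{2k}$ with $F(x_j)<0$ for even $j$ and $F(x_j)\ge0$ for odd $j$. Choose a nonzero function
$$Q(\theta)=\sum_{j=0}^{2k}c_j\gamma_1(\theta-x_j)$$
that vanishes at the $2k$ points $l_j,r_j$, counted with multiplicity. By Descartes' rule it has no other zeros, and the $c_j$ are nonzero and alternate in sign. Normalize so that $c_0>0$. Then $Q$ is positive near $-\infty$, so it has the sign of $\prod_j(\theta-l_j)(\theta-r_j)$ everywhere. Hence $\int Q\,d\mu\ge0$. But $\int Q\,d\mu=\sum_jc_jF(x_j)<0$. ∎

The next lemma is the main step. A function whose mean is nonpositive under the null comes from convex duality. The additional assertion is that its mean is nonnegative at *every* positive $\theta$.

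**Lemma 4.4.** *For every $G$ and $v$ there is a function $h:\mathbb R\to[-1,3]$ such that, with $H=h*\gamma_v$, $f=G*\gamma_v$ and $S=\int hf$,*
$$\theta H(\theta)\ge0\ \text{ for all }\theta,\qquad S\ge\Delta_v(G),\qquad\int h^2f\le3S.$$

*Proof.* By scaling we may take $v=1$. If $\Delta_1(G)=0$, take $h=0$. Otherwise suppose first that $G$ is carried by $[1-B,\infty)$ for some $B>0$.

*Step 1: optimality conditions.* Write $f_N=N*\gamma_1$, and minimize
$$\Lambda(N)=\int\frac{(f-f_N)^2}{f+f_N}$$
over finite measures on $[-B,0]$. We have $\Lambda(0)=1$, and $\Lambda(N)\ge(1-|N|)^2/(1+|N|)$, where $|N|$ is the total mass. So we may assume $|N|\le3$. The derivative of the integrand with respect to $f_N$ is $-h$, where
$$h=2u+u^2\in[-1,3],\qquad u=\frac{f-f_N}{f+f_N}.$$
Thus $\Lambda$ is Lipschitz in $f_N\in L_1$, and a minimizer exists by weak compactness. Fix a minimizer $N$, with its $u$, $h$ and $H$.

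Adding a point mass to $N$ shows that $H\le0$ on $[-B,0]$. In particular $N\ne0$, since $N=0$ would give $H=3$. Rescaling $N$ shows that $\int H\,dN=0$, so $H$ vanishes on the support of $N$. It follows that
$$S=\int h(f-f_N)=\int(2+u)u^2(f+f_N)\ge\Lambda(N)\ge d^2(f,f_N)\ge\Delta_1(G),$$
and that $\int h^2f\le\int(2+u)^2u^2(f+f_N)\le3S$.

*Step 2: counting components.* The function $H$ is real analytic. It is not identically zero, because $\int H\,dG=S>0$. Hence $N$ consists of finitely many atoms $t_1<\dots<t_k$.

Apply Lemma 4.3 to $G-N$ with $l_j=r_j=t_j$. It shows that $\{h<0\}=\{f-f_N<0\}$ has at most $k$ components. Apply the lemma again to the density $h_R=h_+-h_-I_{(-R,R)}$, using the endpoints of the components of $\{h_R<0\}$. It shows that $\{h_R*\gamma_1<0\}$ has at most $k$ components. As $R\to\infty$, $h_R*\gamma_1$ decreases to $H$. Any finite pattern of negative and nonnegative values of $H$ is therefore shared by $h_R*\gamma_1$ for large $R$. So $\{H<0\}$ has at most $k$ components.

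Each of the $k-1$ intervals $(t_j,t_{j+1})$ contains a point where $H<0$, since $H\le0$ there and $H$ is analytic. The interval $(-\infty,t_1)$ also contains such a point. If $t_1>-B$, the reason is the same. If $t_1=-B$, then $f_N/f\to\infty$ at $-\infty$, so $h$ and $H$ tend to $-1$ there.

These $k$ points are separated by zeros of $H$, so they account for all the components of $\{H<0\}$. Therefore $H\ge0$ on $[t_k,\infty)$, and in particular on $[0,\infty)$.

*Step 3: passing to the limit.* For general $G$, let $G_B$ be $G$ conditioned on $[1-B,\infty)$. As $B\to\infty$, $G_B*\gamma_1\to f$ in $L_1$, and hence $\Delta_1(G_B)\to\Delta_1(G)$. Let $h_B$ be given by Steps 1 and 2 for $G_B$, and let $h$ be a weak-* limit in $L_\infty$ along a subsequence. Then $h_B*\gamma_1\to H$ pointwise, which gives $\theta H(\theta)\ge0$. Also $\int h_Bf\to\int hf$ and $\int h^2f\le\liminf\int h_B^2f$. The two remaining inequalities follow. ∎

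*Remark.* The test that rejects when $\prod_i(1+h(Y_i)/6)\ge1/\alpha$ has level $\alpha$ by Markov's inequality. Under the alternative, $E(1+h/6)^{-1}\le1-S/6+S/10$. This gives the oracle bound quoted after Theorem 2.1.

**Level.** Fix $\theta_1,\dots,\theta_n\le0$, and let $\bar f(y)=E\hat f(y)=\sum_i\gamma_{1+\delta}(y-\theta_i)$. Then $T_\delta\le D^2$, where
$$D^2=\int\Big(\sqrt{\hat f}-\sqrt{\bar f}\Big)^2\omega\le\int\frac{(\hat f-\bar f)^2}{\bar f}\,\omega.$$
For $\delta\le1$ and any real $\theta_i$, direct calculation gives
$$E\gamma_\delta(y-Y_i)^2=\frac{\gamma_{1+\delta/2}(y-\theta_i)}{2\sqrt{\pi\delta}}\le\frac{e^{-\delta(y-\theta_i)^2/12}}{\sqrt{3\pi\delta}}\,\gamma_{1+\delta}(y-\theta_i).\tag{9}$$
When $y>0$, we have $y-\theta_i\ge y$. Therefore
$$ED^2\le\frac1{\sqrt{3\pi\delta}}\Big(\int_{-\infty}^0\omega+\int_0^\infty e^{-\delta y^2/12}dy\Big)=\frac1\delta\Big(\frac{1+\delta}{\pi\sqrt6}+1\Big)\le\frac2\delta.$$

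If $\hat f'$ is computed from another sample $Y'$, the triangle inequality in $\mathbb R^n$ gives
$$d^2(\hat f,\hat f')\le\sum_id^2\big(\gamma_\delta(\cdot-Y_i),\gamma_\delta(\cdot-Y_i')\big)\le\frac{\|Y-Y'\|^2}{4\delta}.$$
Since $\omega\le1$, $D$ is Lipschitz in $Y$ with constant $1/(2\sqrt\delta)$. The Gaussian concentration inequality gives $P(D>ED+s)\le e^{-2\delta s^2}$. Take $s^2=\log(1/\alpha)/(2\delta)$, and note that $(\sqrt{2/\delta}+s)^2\le c_{\delta,\alpha}$.

**Power.** Let $\kappa=(1+\delta)/\delta$. If $W\sim N(\theta,1+\delta)$ and $\xi\sim N(0,\delta)$ are independent, then
$$W+\xi\sim N(\theta,1+2\delta)\quad\text{and}\quad W-\kappa\xi\sim N(\theta,V)\quad\text{are independent},\tag{10}$$
with $V$ as in Section 3.3. Note that $\omega(y)=P(y-\kappa\xi>0)$.

Take $h$, $H$ and $S$ from Lemma 4.4 with $v=1+2\delta$, and define
$$\tilde h(y)=2E\{h(y+\xi)I(y-\kappa\xi>0)\}.$$
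By (10),
$$\tilde h*\gamma_{1+\delta}(\theta)=2\Phi(\theta/\sqrt V)\,H(\theta).$$
This is nonpositive for $\theta\le0$. It is also at least $H(\theta)$ for all $\theta$, because $2\Phi(\theta/\sqrt V)-1$ and $H(\theta)$ both have the sign of $\theta$.

Moreover $-2\omega\le\tilde h\le6\omega$, and $\tilde h(y)^2\le4\omega(y)Eh(y+\xi)^2$ by the Cauchy–Schwarz inequality. With $f=G*\gamma_{1+\delta}$, we conclude that
$$\int\tilde hf\ge S,\qquad\int\tilde h^2f/\omega\le12S.\tag{11}$$

Put $u=\tilde h/(48\omega)\in[-1/24,1/8]$ and $q=\omega(u-2u^2)$. Multiply (7) by $\omega$ and integrate. Since $\int\tilde h\,(N*\gamma_{1+\delta})\le0$ for every $N\in\mathcal N$,
$$T_\delta\ge\int q\hat f=\sum_{i=1}^n\psi(Y_i),\qquad\psi=q*\gamma_\delta.$$
We have $|q|\le\frac{13}{12}|\tilde h|/48\le1$. So (11) and Jensen's inequality give, for $Y_1\sim G*\gamma_1$,
$$E\psi(Y_1)=\int qf\ge\frac S{48}-\frac{24S}{48^2}=\frac S{96},\qquad E\psi(Y_1)^2\le\int q^2f\le\frac S{160}.$$
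Using $e^{-x}\le1-x+x^2$ for $|x|\le1$, we get $Ee^{-\psi(Y_1)}\le1-S/240$. Markov's inequality now gives (5).

For fixed means, take $G$ to be their empirical distribution. The arithmetic–geometric mean inequality bounds $\prod_iEe^{-\psi(Y_i)}$ by $(1-S/240)^n$, and the same conclusion follows. ∎

### 4.3. Proofs of Corollary 2.1 and Theorem 2.3

Under the hypothesis of the corollary, Theorem 2.1(i) gives $(1-\Delta_v(G))^n\to0$ uniformly over $\mathcal G_n$. Hence $n\Delta_v(G)\to\infty$ uniformly. Choose $j$ with $1+2^{1-j}\le v$. Convolution does not increase $d$, so $\Delta_{1+2^{1-j}}(G)\ge\Delta_v(G)$, and (5) applies. The last assertion follows from Theorem 2.1(ii) and the remark after Lemma 4.4.

For Theorem 2.3, let $Y\sim G*\gamma_1$ and $Z\sim N(0,1)$. Their density ratio $r(x)=\int e^{\theta x-\theta^2/2}dG$ is convex, and $r(y)\le1$. Fix $x<y$. If $r(x)\le1$, then $r\le1$ on $[x,y]$. If $r(x)>1$, then $r>1$ on $(-\infty,x]$. In both cases $P(x<Y\le y)\le P(Z>x)$.

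Thus the variable equal to $Y$ when $Y\le y$, and to $-\infty$ otherwise, is stochastically smaller than $Z$. We can therefore couple i.i.d. samples so that $Y_i\le Z_i$ whenever $Y_i\le y$. The test $\bar\phi$ of Lemma 4.1 is monotone, so $E_G\bar\phi\le E\bar\phi(Z_1,\dots,Z_n)+nP(Y>y)$. The first term is at most $\alpha$. ∎

### 4.4. Proofs of Corollaries 3.1 and 3.2

For a polynomial $P$, the function $P(\theta)e^{-\theta^2/(4v)}$ is a linear combination of derivatives of $\gamma_{2v}=\gamma_v*\gamma_v$. It therefore equals $h*\gamma_v$ for some $h$ that is bounded in terms of $v$ and the degree and coefficients of $P$. If $P\le0$ on $(-\infty,0]$, we may use this $h$ in (8).

*Corollary 3.1.* Let $A$ have degree $k$ and satisfy $\int\theta A^2dG>0$. Take $P(\theta)=\theta\{a^kA(\theta/a)\}^2$, whose coefficients are bounded for $a\le1$. Then
$$\int P(\theta)e^{-\theta^2/(4v)}dG_a=a^{2k+1}\Big(\int\theta A^2dG+o(1)\Big).$$
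So (8) gives $\Delta_v(G_a)\ge ca^{4k+2}$ for small $a$.

For the reverse inequality, we construct a finitely supported distribution $G_0$ on $(-\infty,0]$ with the same first $2k$ moments as $G$. If $k=0$, take the point mass at zero. Otherwise, the functional $L(P)=-\int\theta P\,dG$ is positive on the squares of nonzero polynomials of degree less than $k$. Gauss quadrature gives distinct real nodes $x_1,\dots,x_k$ and weights $\lambda_j>0$ with
$$L(P)=\sum_j\lambda_jP(x_j)\qquad\text{whenever }\deg P\le2k-1.$$
If $\ell_j$ is the $j$th Lagrange polynomial of the nodes, then $-\lambda_jx_j=\int\theta^2\ell_j^2\,dG$. This is positive because $L(\ell_j^2)>0$, so $x_j<0$.

Let $G_0$ put mass $\lambda_j/|x_j|$ at $x_j$, and the mass at zero that makes the total one. It matches the moments of $G$ up to order $2k$. Integrating $\prod_j(\theta-x_j)^2$ against both measures shows that the mass at zero is nonnegative.

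Scale both distributions by $a$, and expand $\gamma_v(y-a\theta)$ in $a$. The two mixture densities differ at $y$ by at most $Ca^{2k+1}\sup_{|s|\le C}|\gamma_v^{(2k+1)}(y-s)|$, and each is at least $\inf_{|s|\le C}\gamma_v(y-s)$. Hence $\Delta_v(G_a)\le Ca^{4k+2}$.

Parts (i) and (ii) now follow from Theorems 2.2 and 2.1. For (iii), $G$ has negative mean when $k\ge1$, so $\int e^{s\theta}dG\le1$ for small $s\ge0$. Apply Theorem 2.3 to $G_a$ with $y=2\sqrt{\log n}$.

*Corollary 3.2.* After a change of variable, $T_\delta(t)$ is (4) with weight $\omega(\cdot-t)$ and with $N$ carried by $(-\infty,t]$. It is therefore nonincreasing in $t$. Part (i) follows from Theorem 2.2 and from Theorem 2.1 applied to the test $I(\tilde c>t)$.

For (ii), let $t=\bar\theta(G)-b$ with $0<b\le1$. Apply (8) to $G^t$ with $P(\theta)=\theta\prod_s(\theta-s+t)^2$, where $s$ runs over the atoms of $G$ other than $\bar\theta(G)$. Only the largest atom contributes to $m$. This gives $\Delta_{1+2\delta}(G^t)\ge cb^2$, and (i) completes the argument.

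For (iii), choose $\eta,\zeta>0$ such that $G(-\infty,\bar\theta(G)-\zeta]\ge\eta$. Let $y=2\sqrt{\log n}$ and $t=\bar\theta(G)-\eta/(2y)$. Then
$$\int e^{\theta y}dG^t\le e^{\eta/2}(1-\eta+\eta e^{-\zeta y})\le1$$
for large $n$. Apply Theorem 2.3 to the test $I(\tilde c>t)$. ∎

### 4.5. Proof of Theorem 3.1

If $G'$ is in the set defining $m_v(G,x)$, the two samples are within $\sqrt{nx}$ in total variation. So $P_G\{\tilde p<p(G')\}\le\alpha+\sqrt{nx}$. Taking the supremum over $G'$ proves (i).

For (ii), let $\bar f=nG*\gamma_{1+\delta}$ and $\tilde D^2=\int(\sqrt{\hat f}-\sqrt{\bar f})^2\tilde\omega$. By (9), $\operatorname{var}\hat f(y)\le\bar f(y)/\sqrt{3\pi\delta}$. Since $V\le6/\delta$,
$$E\tilde D^2\le\frac{2\sqrt{\pi V}}{\sqrt{3\pi\delta}}\le\frac3\delta.$$
By Markov's inequality, $N=nG$ satisfies (6) with probability at least $1-\alpha$. This proves coverage.

Similarly, $\tilde D^2\le3/(\delta\beta)$ with probability at least $1-\beta$. On this event, every $N$ satisfying (6) has
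$$\int\Big(\sqrt{N*\gamma_{1+\delta}}-\sqrt{\bar f}\Big)^2\tilde\omega\le K.\tag{12}$$

We convert (12) into an unweighted bound. With $\xi$ and $\kappa$ as in (10), let $\nu(z)=\sqrt2\,e^{-z^2/(2V)}$ and consider the kernel
$$\mathcal K(y,A)=E\{I(y+\xi\in A)\,\nu(y-\kappa\xi)\}.$$
Its total mass is $\tilde\omega(y)$, so it acts as multiplication by $\tilde\omega$ followed by a Markov kernel. By (10), it maps $N*\gamma_{1+\delta}$ to $(wN)*\gamma_{1+2\delta}$, where $w(\theta)=e^{-\theta^2/(4V)}$.

Set $N'=wN+(1-w)\,nG$. Neither applying a Markov kernel nor adding a common measure increases $d$. So (12) implies
$$d^2(N'*\gamma_{1+2\delta},\,nG*\gamma_{1+2\delta})\le K.$$
Also $N'(\{0\})=N(\{0\})$, because $w(0)=1$.

Let $\eta=\sqrt{K/n}$. We may assume $\eta<1$, since otherwise the claim is trivial. Then $|\sqrt{|N'|/n}-1|\le\eta$. The distribution $G'=N'/|N'|$ therefore satisfies $d(G'*\gamma_{1+2\delta},G*\gamma_{1+2\delta})\le2\eta$, and
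$$N(\{0\})/n\le(1+\eta)^2p(G')\le p(G)+m_{1+2\delta}(G,4\eta^2)+3\eta.$$
Taking the supremum over $N$ completes the proof. ∎
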